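# Complete transformation of polarons to bipolarons by an ac field in disordered matter

Claude

*Autonomous unpublished manuscript*

An ac electric field has been proposed to turn polarons into bipolarons in disordered media, as doping does. Here the transformation is derived from the hopping kinetics of interacting carriers on a network of granular pathways, and it is shown to be complete and to have no threshold field. When both the grain lengths and the gaps are random, the field is rectified into a potential that grows like a random walk. For any nonzero amplitude, any initial state and a pairing energy of either sign, the polaron density tends to zero in the limit of long times, sparse cross-links and frequencies far above the inter-grain hopping rate. For a single pathway, a necessary and sufficient condition on the disorder is obtained, together with the exact weak-field law of the spin density. Its field scale is fixed by the linear ac conductivity.

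Doping makes conjugated polymers conduct [1]. The added charge is stored in polarons, which carry spin ½, and in spinless bipolarons [2]. In materials such as polypyrrole the carriers occupy ordered grains separated by poorly conducting gaps [3], and they travel along pathways made of many grains. Above a critical frequency the ac conductivity becomes dispersive, because a carrier then covers only a short distance within one period [4].

Sakellis, Papathanassiou and Grammatikakis [5] observed that repeated impedance scans raise the conductivity of polypyrrole and lower its inductance. They suggested that the field crowds polarons together and so makes them pair. Their argument is qualitative. It does not determine the yield, the field required or the kind of disorder needed, and we know of no later derivation from hopping kinetics.

The ideas closest to the present work come from other fields. Disordered ratchets [6, 7] and active particles in a random potential [8] feel an effective random force, so that a single particle diffuses as in Sinai's model [9]. The many-particle clustering in Ref. [8] was studied with simplified models and simulations. Lattice gases with a static random bias, imposed from the outset, segregate into full and empty regions [10], with about $N^{1/2}$ such regions on $N$ sites [11]. Rigorous results for imposed landscapes include hydrodynamic limits [12]; see also Ref. [13].

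The aim of this work is to prove the transformation for interacting carriers in a harmonic field, with no bias imposed and with every grain and every gap symmetric. The mechanism is as follows. The field pushes a carrier to one end of its grain during the same half period in which it helps the carrier across the adjacent gap. The product of the two effects survives time averaging. The grains on the two sides of a gap differ, so each gap acquires a small bias, and these biases accumulate along a pathway. Carriers then leave the heights of the resulting landscape and fill its valleys in pairs.

**The model.** There are $N$ grains, arranged in linear pathways. Grain $i$ has $K\ge2$ equally spaced sites spanning a length $\ell_i$, and a gap $a_i$ separates it from grain $i+1$. Lengths are projections on the field and may have either sign. All of them are bounded and independent. The $\ell_i$ share one distribution, with standard deviation $\delta\ell$, and the $a_i$ share another, with standard deviation $\delta a$.

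A grain holds $n_i=0,1$ or $2$ carriers. One carrier is a polaron. Two carriers form a singlet bipolaron and share the deformation of the grain. The number of polarons is $P$, and the Curie susceptibility is proportional to $P$. The free energy, in units of $k_BT$, depends on the occupations only:

$$H(n)=\sum_i H_i(n_i)+\sum_{i<j}V_{ij}n_in_j .$$

The terms are bounded, and each grain interacts with a bounded number of others. Otherwise they are arbitrary and may depend on the disorder. Site energies, spin entropy, pairing and screened repulsion are thus included.

For a field $E_0\cos\omega t$, put $f(t)=f_0\cos\omega t$ with $f_0=eE_0/k_BT$. There are three kinds of hop:

(i) Inside grain $i$, each carrier hops to the right or left at rate $\Gamma\exp[\pm f\ell_i/(2K-2)]$.

(ii) A carrier on an end site crosses gap $i$, if the receiving grain is not full, at rate $\gamma w_i\exp[\pm fa_i/2-\Delta H/2]$. Here $\gamma\le\omega$, $\Delta H$ is the change of $H$, and the $w_i$ lie between two positive constants.

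(iii) Cross-links allow further hops between prescribed sites, at any rates bounded by a constant times $\gamma$. Each grain has a bounded number of them, placed independently of the lengths.

Let $x$ be the number of cross-links plus the number of pathways, divided by $N$. Brackets $\langle\cdot\rangle$ denote the average over hopping histories and $\mathbb E$ the average over the disorder. The positive constants $C,c$ may depend on $f_0$, $\omega/\Gamma$, $K$, the length distributions and the above bounds. They do not depend on $N$, $t$, $x$ or $\gamma/\omega$.

Let $\rho_k(\ell,t)$ be the periodic probability of site $k$ for one carrier in an isolated grain, and define

$$G(\ell,a)=\ln\left[\frac{\omega}{2\pi}\int_0^{2\pi/\omega}\rho_K(\ell,t)\,e^{f(t)a/2}\,dt\right].\tag{1}$$

Reflection gives $\rho_1(\ell,t)=\rho_K(\ell,t+\pi/\omega)$. Averaged over positions and over a period, the rates across gap $i$ are therefore $\gamma w_in_ie^{G(\ell_i,a_i)-\Delta H/2}$ to the right and $\gamma w_in_{i+1}e^{G(\ell_{i+1},a_i)-\Delta H/2}$ to the left. These rates obey detailed balance with respect to

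$$\nu(n)\propto\frac{e^{-H(n)-\sum_iW_in_i}}{\prod_i n_i!},\qquad W_{i+1}-W_i=G(\ell_{i+1},a_i)-G(\ell_i,a_i).\tag{2}$$

Write $G=g_1(\ell)+g_2(a)+g(\ell,a)$, where $g$ has zero mean in each variable separately. Then

$$W_j-W_i=g_1(\ell_j)-g_1(\ell_i)+\sum_{k=i}^{j-1}Y_k,\qquad Y_k=g(\ell_{k+1},a_k)-g(\ell_k,a_k).\tag{3}$$

Once the $\ell$'s are fixed, the $Y_k$ are independent, centred and bounded. The roughness $s$ of the landscape is defined by $s^2=\mathbb EY_k^2=2\,\mathbb Eg^2$.

**Theorem 1 (roughness).** *If the distributions of $\ell$ and $a$ both have infinite support, then $s>0$ for every $E_0>0$ and every $\omega>0$. If either length is constant, then $s=0$. In weak fields,*

$$s=\frac{\sqrt2}{8}\,\kappa\,f_0^2\,\delta\ell\,\delta a+O(f_0^4),\qquad \kappa=1-\frac{\sigma'(\omega)}{\sigma'(\infty)}>0,\tag{4}$$

*where $\sigma'$ is the real part of the linear conductivity of an isolated grain.*

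**Theorem 2 (complete transformation).** *Let $s>0$, and put $\varepsilon=x+1/(\gamma t)+\gamma/\omega$ and $\Lambda=\ln(1/\varepsilon)$. For small enough $\varepsilon$, every network and every initial state,*

$$\frac1t\int_0^t\frac{\mathbb E\langle P\rangle}{N}\,dt'\le C\,\frac{(\ln\Lambda)^{5/2}}{\Lambda}.\tag{5}$$

This bound holds for the full time-dependent master equation. The three parts of $\varepsilon$ may tend to zero in any order.

**Theorem 3 (criterion).** *Take one pathway without cross-links, holding $2\theta N$ carriers, $0<\theta<1$. As $\gamma/\omega\to0$, its period-averaged steady distribution of occupations tends to $\nu$ at that total charge. Here $H$ may be arbitrary, provided that moving one carrier between any two grains changes it by at most $\Delta$. In the state $\nu$,*

$$\frac{\mathbb E\langle P\rangle}{N}\le C\,\frac{(\Delta+\ln N)\ln N}{\sqrt N}\quad\text{if }s>0,\qquad\quad \frac{\langle P\rangle}{N}\ge c\,e^{-\Delta}\,\theta(1-\theta)\quad\text{if }s=0.\tag{6}$$

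For bounded $\Delta$, a long pathway therefore loses its polarons if and only if $s>0$. Unscreened Coulomb repulsion on a straight pathway, with spacings bounded below, has $\Delta=O(\ln N)$ and does not prevent the transformation.

**Theorem 4 (weak-field law).** *In the setting of Theorem 3, let $V_{ij}=0$ and let the zero-field weights of $n_i=0,1,2$ be $1,2,q$. Define*

$$\varphi(y)=\frac{2e^y}{1+2e^y+qe^{2y}},\qquad \bar n(y)=\frac{2e^y+2qe^{2y}}{1+2e^y+qe^{2y}} .$$

*Suppose $\delta\ell\,\delta a>0$, and let $f_0\to0$ and $N\to\infty$ with $s^2N\to\lambda$. Then $\langle P\rangle/N$ converges in distribution to*

$$p(\lambda)=\int_0^1\varphi(y_0-\sqrt\lambda B_u)\,du,\qquad\text{where}\quad\int_0^1\bar n(y_0-\sqrt\lambda B_u)\,du=2\theta,\tag{7}$$

*and $B$ is a standard Brownian motion. Almost surely, $p(\lambda)<p(0)$ for all $\lambda>0$, and*

$$\lim_{\lambda\to\infty}\sqrt\lambda\,p(\lambda)=L(b_\theta)\int_0^\infty\frac{2\,dz}{1+2z+qz^2}.\tag{8}$$

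*Here $L$ is the local time of $B$ on $[0,1]$, and $b_\theta$ is the level below which $B$ spends the time $\theta$.*

*Proof of Theorem 1.* The one-period propagator of a grain is an entire function of $\ell$, and its entries are positive for real $\ell$. Its eigenvalue 1 is therefore simple, so $G$ is real analytic on the whole $(\ell,a)$ plane.

For small $\ell$, write $\rho_k=K^{-1}[1+f_0\ell\,\mathrm{Re}(z_ke^{i\omega t})]+O(\ell^2)$. Let $\xi_k=(k-1)/(K-1)-1/2$, and let $\mathcal L$ be the positive semidefinite Laplacian of the $K$-site chain. The current from $k$ to $k+1$ is proportional to $(z-\xi)_k-(z-\xi)_{k+1}$. Hence

$$i\omega z=-\Gamma\mathcal L(z-\xi),\qquad \sigma(\omega)/\sigma(\infty)=1-(z_K-z_1).$$

Let $\Gamma_\alpha$ and $v_\alpha$ be the eigenvalues and orthonormal eigenvectors of $\Gamma\mathcal L$. Since $z_K-z_1=(K-1)\,z\cdot\mathcal L\xi$,

$$\kappa=\mathrm{Re}(z_K-z_1)=\sum_\alpha c_\alpha\frac{\Gamma_\alpha^2}{\Gamma_\alpha^2+\omega^2},\qquad c_\alpha=(K-1)\frac{\Gamma_\alpha}{\Gamma}(v_\alpha\cdot\xi)^2 .\tag{9}$$

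The $c_\alpha$ are nonnegative and sum to $\xi_K-\xi_1=1$, so $\kappa>0$. Using $z_1=-z_K$ in Eq. (1) gives

$$\partial_\ell\partial_aG(0,0)=\kappa f_0^2/8.\tag{10}$$

The function $G$ depends on $f_0$ only through $f_0\ell$ and $f_0a$. A shift by half a period shows that it is even under their joint reversal. Thus $g=\frac18\kappa f_0^2(\ell-\mathbb E\ell)(a-\mathbb Ea)+O(f_0^4)$, which gives Eq. (4). If either length is constant, then $g=0$.

Finally, suppose that $s=0$ and that both supports are infinite. Fix $\ell_0$ and $a_0$ in the supports. Then

$$G(\ell,a)-G(\ell,a_0)-G(\ell_0,a)+G(\ell_0,a_0)$$

vanishes on the product of the supports. Each support has an accumulation point. By analytic continuation in one variable and then in the other, the expression vanishes everywhere. This contradicts Eq. (10). ∎

Two lemmas are needed next. We write $\eta$ for the list of site occupations, which determines $n$.

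**Lemma A (averaging).** *Let $S(\eta,t)$ be periodic in $t$, depend on a bounded number of grains, and satisfy $|S|\le C\gamma$. Let $\bar S(n,t)$ be its mean when the carriers are placed independently in their grains according to $\rho(t)$. If $\bar S(n,\cdot)$ has zero period average for every $n$, then*

$$\Big|\int_0^t\langle S\rangle\,dt'\Big|\le C\,\frac\gamma\omega\,(1+\gamma t).$$

*Proof.* Let $\langle\cdot\rangle^{\rm in}_{\eta,t}$ refer to the motion with hops (i) only, started from $\eta$ at time $t$. This motion relaxes to $\rho$ exponentially, at a rate of at least $c\omega$. So

$$U(\eta,t)=\int_t^\infty\big[\langle S(t')\rangle^{\rm in}_{\eta,t}-\bar S(n,t')\big]dt'-\int_0^t\bar S(n,t')\,dt'$$

is bounded by $C\gamma/\omega$ and depends on the same grains as $S$. It solves $(\partial_t+A^{\rm in}_t)U=-S$, where $A^{\rm in}_t$ generates hops (i). The other hops change those grains at a total rate of at most $C\gamma$. Hence $d\langle U\rangle/dt=-\langle S\rangle+O(\gamma^2/\omega)$, and integration gives the claim. ∎

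**Lemma B (level counting).** *For $m$ consecutive grains let $R(h)=\max_i\#\{j\ge i:|W_j-W_i|\le h\}$. If $s>0$ and $h\ge1$, then $\mathbb ER(h)\le Ch\sqrt m\,\ln(2m)$.*

*Proof.* Given the $\ell$'s, the variance of $Y_k$ is a bounded function of $(\ell_k,\ell_{k+1})$ with mean $s^2$. By Chebyshev's inequality, $d$ consecutive variances add up to at least $s^2d/2$, except with probability $C/d$.

The Berry–Esseen theorem [14] states that a sum of independent centred terms, bounded by $b$ and of total variance $V$, has a distribution function within $Cb/\sqrt V$ of the Gaussian one. A sum of $d$ consecutive $Y_k$ therefore falls in a given interval of length $2h+C$ with probability at most $Ch/\sqrt d$.

The $Y_k$ with $k>i$ are independent of $W_1,\dots,W_i$. By Eq. (3), the conditional probability that $W_j$ lies in a given interval of length $2h$ is at most $Ch/\sqrt{j-i}$. The conditional expected number of visits to that interval from $i$ onward is thus at most $\beta=Ch\sqrt m$.

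Let $R_i$ be the count whose maximum defines $R(h)$. Ordering the indices and conditioning successively gives $\mathbb ER_i^k\le k!\,\beta^k$. Hence $\mathbb Ee^{R_i/2\beta}\le2$, and Jensen's inequality gives $\mathbb E\max_iR_i\le2\beta\ln(2m)$. ∎

We shall also use a simple observation. If no two polarons among the $m$ grains differ in $W$ by more than $h$, then all are within $h$ of the first one, and there are at most $R(h)$ of them. For any state, the number $P_m$ of polarons in these grains therefore satisfies

$$\langle P_m\rangle\le R(h)+m\sum_{i,j:\;W_i-W_j>h}\mathrm{Prob}(n_i=n_j=1).\tag{11}$$

*Proof of Theorem 2.* The proof uses the relative entropy method and the moving-particle argument [15], here with a time-periodic reference state.

*Step 1: the entropy production is small.* Cut each pathway into pieces of $M=\lceil1/\varepsilon\rceil$ grains, the last piece possibly shorter. Restart $W$ from zero in each piece, so that $\mathbb E|W_i|\le C\sqrt M$ by Eq. (3). There are at most $2\varepsilon N$ pieces. Call cut gaps and cross-links irregular; there are at most $2\varepsilon N$ of them. All other hops are called regular.

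Let $\nu_t(\eta)$ be the distribution in which $n$ follows Eq. (2), normalized over all total charges, and the carriers are placed independently according to $\rho(t)$. Let $\mu_t$ be the true distribution, $r_t$ the rates and $\psi=\mu_t/\nu_t$. By continuity in the initial state we may assume $\mu_0>0$. Define

$$D=\sum_\eta\mu_t\ln\psi,\qquad \mathcal E=\sum_{\rm regular}\nu_t(\eta)\,r_t(\eta\to\eta')\Big(\sqrt{\psi(\eta')}-\sqrt{\psi(\eta)}\Big)^2 .$$

Then $0\le D\le\max_\eta\ln(1/\nu_t)\le C\sum_i(1+|W_i|)$, and

$$\frac{dD}{dt}=\sum_{\eta,\eta'}\mu_t(\eta)\,r_t(\eta\to\eta')\ln\frac{\psi(\eta')}{\psi(\eta)}-\sum_\eta\psi\,\partial_t\nu_t .$$

For regular hops use $\ln u\le u-1-(\sqrt u-1)^2$. The terms $u-1$ from hops (i) cancel the last sum exactly, because $\nu_t$ solves the intra-grain master equation. Those from an uncut gap $b$ give $\langle S_b\rangle$, where

$$S_b(\eta,t)=\sum_{\eta'\ \text{across}\ b}\Big[\frac{\nu_t(\eta')}{\nu_t(\eta)}\,r_t(\eta'\to\eta)-r_t(\eta\to\eta')\Big].$$

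This function is local and bounded by $C\gamma$. Its average over positions and over a period is the net flow into $n$ under the averaged rates, divided by $\nu(n)$. That flow vanishes by detailed balance, so Lemma A applies.

For an irregular link between grains $i$ and $j$, use

$$\ln[\mu_t(\eta')/\mu_t(\eta)]\le\mu_t(\eta')/\mu_t(\eta),\qquad |\ln[\nu_t(\eta)/\nu_t(\eta')]|\le C(1+|W_i|+|W_j|).$$

The link then contributes at most $C\gamma(1+|W_i|+|W_j|)$. Integrating in time and averaging over the disorder,

$$\frac{1}{\gamma tN}\,\mathbb E\int_0^t\mathcal E\,dt'\le C\Big[\frac{\sqrt M}{\gamma t}+\frac\gamma\omega\Big(1+\frac1{\gamma t}\Big)+\varepsilon\sqrt M\Big]\le C\sqrt\varepsilon .\tag{12}$$

*Step 2: polarons at different heights are rare.* Divide the pieces into blocks of $m$ grains, leaving at most $2\varepsilon mN$ grains over. For one block, let $\Omega=\max W-\min W$, and let $\mathcal E_{\rm bl}$ be the part of $\mathcal E$ due to hops within it.

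Take grains $i,j$ in the block with $W_i-W_j>h=3\ln m$, and a configuration $\eta$ with $n_i=n_j=1$. Suppose $i<j$; the other case is the mirror image. Let $u_0$ be the occupied site of grain $i$ and $u_{k+1}$ the left end of grain $j$. Let $u_1<\dots<u_k$ be the occupied sites between them.

Walk one carrier from $u_k$ to $u_{k+1}$, then one from $u_{k-1}$ to $u_k$, and so on down to $u_0$. An intermediate grain is entered only when it is empty or has already given up a carrier, so every hop is allowed. The final configuration $\eta^*$ is $\eta$ with one carrier moved from $u_0$ to $u_{k+1}$. Consequently $\nu_t(\eta)\le Ce^{-h}\nu_t(\eta^*)$, and the map $\eta\mapsto\eta^*$ is at most $K$-to-one.

The path has at most $Km$ hops, each of rate at least $c\gamma$. Every configuration $\zeta$ on it differs from $\eta$ by at most two removed and two added carriers. Hence $\nu_t(\eta)\le Ce^{2\Omega}\nu_t(\zeta)$, and any given transition is used by at most $Cm^4$ configurations $\eta$. The Cauchy–Schwarz inequality gives

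$$\psi(\eta)\le2\psi(\eta^*)+2Km\sum_{\rm path}\Big(\sqrt{\psi(\zeta')}-\sqrt{\psi(\zeta)}\Big)^2 .$$

Multiplying by $\nu_t(\eta)$ and summing over $\eta$,

$$\mathrm{Prob}(n_i=n_j=1)\le Cm^{-3}+Cm^5e^{2\Omega}\mathcal E_{\rm bl}/\gamma .$$

Equation (11) now yields

$$\langle P_m\rangle\le R(3\ln m)+C+Cm^8e^{2\Omega}\mathcal E_{\rm bl}/\gamma .\tag{13}$$

*Step 3: choice of the block size.* By Hoeffding's maximal inequality [16], the largest absolute partial sum of $m$ independent centred terms bounded by $b$ exceeds $u$ with probability at most $2e^{-u^2/2mb^2}$. Apply this to Eq. (3) at fixed $\ell$'s, and choose $m=\lfloor c\Lambda^2/\ln\Lambda\rfloor$ with $c$ small. Then $\Omega>\Lambda/8$ has probability at most $C/\Lambda$.

In such blocks use $P_m\le m$. In the others use Eq. (13), with $e^{2\Omega}\le\varepsilon^{-1/4}$. Sum over blocks and apply Lemma B and Eq. (12). The left side of Eq. (5) is then at most

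$$C\Big[\frac{\ln^2m}{\sqrt m}+\frac1m+m^8\varepsilon^{1/4}+\frac1\Lambda+\varepsilon m\Big].$$

The first term dominates and is of order $(\ln\Lambda)^{5/2}/\Lambda$. ∎

*Proof of Theorem 3.* Fix $N$; in this paragraph the constants may depend on it. Let $A_t$ generate the gap hops and $\bar A$ the averaged rates. For any function $F(n)$, the period average of $\langle A_tF\rangle$ vanishes in the steady state. Lemma A, applied to $S=A_tF-\bar AF$, shows that the period average of $\langle\bar AF\rangle/\gamma$ is $O(\gamma/\omega)$. Every limit of the period-averaged distribution is thus stationary for $\bar A/\gamma$. This chain is irreducible at fixed total charge, so the limit is $\nu$.

Let $s>0$. Moving the carrier of grain $i$ to grain $j$ in Eq. (2) gives $\nu(n_i=n_j=1)\le2e^{\Delta-(W_i-W_j)}$. Equation (11) with $m=N$ and $h=\Delta+3\ln N$, together with Lemma B, proves the first bound.

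Let $s=0$. Then $W$ is bounded, by Eq. (3), so $\nu(n_i=2,n_j=0)\le Ce^{\Delta}\nu(n_i=n_j=1)$. There are $\theta N-P/2$ full grains and $(1-\theta)N-P/2$ empty ones. Summing over $i\ne j$,

$$\theta(1-\theta)N^2-\tfrac12N\langle P\rangle\le Ce^\Delta\langle P^2\rangle\le Ce^\Delta N\langle P\rangle ,$$

which is the second bound. ∎

*Proof of Theorem 4.* By the proof of Theorem 1, both $g$ and the variation of $g_1$ are $O(s)$. At fixed $\ell$'s, the $Y_k/s$ are independent, centred and uniformly bounded. By Chebyshev's inequality, the sum of their variances over $k\le uN$, divided by $N$, tends to $u$ in probability. The invariance principle for such sums [17] gives $W_{\lceil uN\rceil}-W_1\to\sqrt\lambda B_u$ in distribution, in the uniform norm. It therefore suffices to treat uniformly bounded $W$, with $W_1=0$.

The state $\nu$ is a product distribution with weights $1,\,2e^{y_i},\,qe^{2y_i}$, where $y_i=y_0-W_i$, conditioned on the total charge. Choose $y_0$ so that the unconditioned mean charge is $2\theta N$.

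By Chebyshev's inequality, some total within $N^{2/3}$ of this mean has probability at least $cN^{-2/3}$. Adding or removing a carrier changes a weight by a bounded factor and can be done in an at most $N$-to-one way. The probabilities of adjacent totals thus differ by a factor of at most $CN$. The conditioning event consequently has probability at least $\exp(-CN^{2/3}\ln N)$.

Before conditioning, Hoeffding's inequality bounds by $2e^{-2\delta^2N}$ the probability that $P/N$ differs from $N^{-1}\sum_i\varphi(y_i)$ by more than $\delta$. The difference therefore tends to zero after conditioning as well. The sum, with $y_0$ fixed by the charge, is a continuous functional of the path $W$. This proves Eq. (7).

Eliminating $y$ gives $(1-\varphi)^2=q\varphi^2+(1-\bar n)^2$, and hence

$$\frac{d^2\varphi}{d\bar n^2}=-\frac{q}{[1+(q-1)\varphi]^3}<0 .\tag{14}$$

Since $B$ is not constant, Jensen's inequality gives $p(\lambda)<p(0)$.

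The time that $B$ spends below a level is continuous and strictly increasing on the range of $B$. The constraint in Eq. (7) thus forces $y_0/\sqrt\lambda\to b_\theta$ as $\lambda\to\infty$. The occupation formula gives

$$\sqrt\lambda\,p(\lambda)=\int\varphi(y)\,L\Big(\frac{y_0-y}{\sqrt\lambda}\Big)dy .$$

Local time is almost surely bounded and continuous in the level [18]. Dominated convergence and the substitution $z=e^y$ give Eq. (8). ∎

These results bear on the proposal of Ref. [5] as follows:

(i) An ac field can do the work of doping, and it can remove the spins altogether at fixed total charge. No attraction between polarons is needed, since all four theorems allow a pairing energy of either sign. The cause is the accumulation of rectified biases over many grains.

(ii) Both kinds of length disorder are needed in this model. If all grains are equal, or all gaps are equal, the second bound in Eq. (6) keeps a finite fraction of polarons.

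(iii) In weak fields the yield depends on amplitude, frequency and length only through $\lambda=\kappa^2f_0^4(\delta\ell\,\delta a)^2N/32$. Expanding Eq. (7) with the help of Eq. (14) shows that the initial loss of spins is proportional to $E_0^4N$. By Eq. (8), the residual spin density falls as $E_0^{-2}N^{-1/2}$, which is the power of $N$ in Eq. (6). By Eq. (9), $\kappa$ decreases with frequency. Within the range $\omega\gg\gamma$, the effect is thus strongest below the dispersion of the grains themselves.

(iv) The field scale can be estimated. Take room temperature and the illustrative values $\delta\ell=10$ nm, $\delta a=1$ nm and $\kappa\approx1$. At 1.5 V/µm, $\lambda=1$ is reached with about $3\times10^4$ grains. At the 1.5 V/mm used in Ref. [5], about $3\times10^{16}$ grains would be needed. This mechanism therefore does not account for the drift measured there, and no rise of the conductivity is derived here. A suitable test is electron spin resonance on thin films or fibres in the stronger field.

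(v) Two cases remain open. Equation (5) gives no information on densely cross-linked networks. At fixed $\gamma/\omega$ it also leaves a residue, and we have not shown that this residue disappears as $t\to\infty$.
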